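\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}
\newtheorem*{proposition}{Proposition 2.1}
\newcommand{\R}{\mathbb R}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}

\title{On the summands of polars of zonoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lonke proved that the polar of a zonoid in $\R^n$ has no summand of
dimension between $1$ and $n-2$. A short proof is given, which estimates the
diameter of one half of the other summand in two ways. The theorem is then
extended to polars taken about an arbitrary interior point.
\end{abstract}

\maketitle

\section*{Introduction}

Finite Minkowski sums of segments are called \emph{zonotopes}, and their
Hausdorff limits are called \emph{zonoids}. The support function of a non-empty
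compact convex set $M\subset\R^n$ is $h_M(w)=\max_{x\in M}\ip xw$. If $K$ is a
convex body symmetric about the origin, then the support function of its polar
$K^\circ$ is the norm $\|\cdot\|$ whose unit ball is $K$. Only one fact about
zonoids is needed for the theorem below, namely their classical integral
representation \cite[\S3.5]{S2}: for every zonoid $Z$ centered at the origin
there is a finite positive Borel measure $\nu$ on $S^{n-1}$ such that
\begin{equation}
h_Z(x)=\int_{S^{n-1}}|\ip xv|\,d\nu(v),\qquad x\in\R^n. \tag{1}
\end{equation}

Bolker \cite{Bol} conjectured that for $n\ge3$ the only zonoids whose polars are
zonoids are the ellipsoids. Schneider \cite{S1} found smooth counterexamples
near the Euclidean ball. Recently Ryabogin and Zvavitch \cite{RZ} found
counterexamples whose Banach--Mazur distance from the ball stays away from $1$
as the dimension grows. Non-smooth examples in $\R^3$ and $\R^4$ are due to
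Lonke \cite{L}, who also proved the following restriction. As in \cite{L},
symmetric sets are centered at the origin; this convention is dropped in \S2.

\begin{theorem}[Lonke]
Let $n\ge3$, and let $B,C\subset\R^n$ be symmetric compact convex sets whose sum
$K=B+C$ has interior points. If $1\le\dim C\le n-2$, then $K^\circ$ is not a
zonoid.
\end{theorem}

By \cite[Theorem 3.2]{Bol}, each face of a symmetric zonoid $Z$ has a translate
$C$ which is a symmetric zonoid and a summand of $Z$. The complementary summand
is symmetric too, since its support function is $h_Z-h_C$. This gives Lonke's
result on faces.

\begin{corollary}
If $n\ge3$ and both $Z$ and $Z^\circ$ are $n$-dimensional zonoids, then each
proper face of $Z$ has dimension $0$ or $n-1$.
\end{corollary}

The proof in \cite{L}, which appears to be the only one in the literature, has
three parts. The first treats direct summands. (Alfonseca \cite{A} later extended
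that case to intersection bodies, for $n\ge7$.) The second is a lemma saying
that a shadow boundary of $B$ meets every hyperplane through the origin. It is
proved by means of the Gauss map for smooth, strictly convex bodies, and then by
approximation, with a separate argument for a degenerate limit. The third part
uses the lemma to confine the support of $\nu$ to $C^\perp$.

Two ideas are taken from Lonke's proof. One is to test the triangle inequality
of $L_1(\nu)$ on points of $B$ shifted by a vector of $C$. The other is to use
the connectedness of the unit sphere of $C^\perp$. The new step is to cut $B$ in
half and apply the intermediate value theorem to the support function of the
half. This function is continuous whatever the dimension or the boundary
structure of $B$ may be. Thus the shadow boundary lemma, the Gauss map, the
approximation and the division into cases are all unnecessary.

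The complete proof is in \S1. It does not depend on \S2, where the symmetry
assumptions are removed.

\section*{\S1. Proof of the theorem}

Suppose that $K^\circ$ is a zonoid, so that the norm $\|\cdot\|$ of $K$ has the
form (1). Fix a non-zero $c\in C$. Since $\|c\|>0$, there is $u\in\supp\nu$ with
$\ip cu\ne0$. Replacing $c$ by $-c$ if necessary, assume that $\ip cu>0$. Put
\[
H=\{x\in B:\ip xu\ge0\}.
\]
This set is compact and convex, and $B=H\cup(-H)$.

\medskip
\emph{Any two points $x,y\in H$ satisfy $\|x-y\|<2$.}
The points $x+c$ and $y+c$ lie in $K$. The numbers $\ip{x+c}v$ and $\ip{y+c}v$
are positive for $v=u$, hence for all $v$ in a neighborhood of $u$, and this
neighborhood has positive $\nu$-measure. The inequality $|s-t|\le|s|+|t|$ is
strict when $s,t>0$, so (1) gives
\[
\|x-y\|=\|(x+c)-(y+c)\|<\|x+c\|+\|y+c\|\le2 .
\]

\emph{Some two points $x,y\in H$ satisfy $\|x-y\|\ge2$.}
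Since $\dim C^\perp\ge2$, the unit sphere of $C^\perp$ is connected. The
continuous odd function $h_H(w)-h_H(-w)$ therefore vanishes at some unit vector
$w\in C^\perp$. From $w\perp C$ and $B=H\cup(-H)$ we get
\[
h_K(w)=h_B(w)=\max\{h_H(w),h_H(-w)\}=h_H(w)=h_H(-w).
\]
Let $x$ maximize and $y$ minimize $\ip{\cdot}{w}$ on $H$. Then
\[
2h_K(w)=\ip{x-y}w\le\|x-y\|\,h_K(w),
\]
and $h_K(w)>0$, so $\|x-y\|\ge2$.

\medskip
The two statements contradict each other, and the theorem follows. \qed

\section*{\S2. Bodies without symmetry}

In \S1 the sign change needed for the intermediate value theorem came from
symmetry. It can also be obtained by choosing $u$ more carefully, and this leads
to a stronger statement.

\begin{proposition}
Let $B,C\subset\R^n$ be compact convex sets with $1\le\dim C\le n-2$, and
suppose that the origin is an interior point of $K=B+C$. Then $K^\circ$ is not a
zonoid, with any center.
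\end{proposition}

\begin{proof}
Suppose that $K^\circ$ is a zonoid. The gauge $N=h_{K^\circ}$ of $K$ is positive
away from the origin, and it is the sum of a linear function and an integral of
the form (1). Since $|s+t|<|s|+|t|$ exactly when $st<0$,
\begin{equation}
N(p+q)<N(p)+N(q)\iff \ip pu\ip qu<0\ \text{ for some }u\in\supp\nu. \tag{2.1}
\end{equation}

Translate $B$ and $C$ by opposite vectors so that the origin is in the relative
interior of $C$. Let $L$ be the span of $C$, and let $S$ be the unit sphere of
$L^\perp$. Then $h_B=h_K>0$ on $S$. Following \cite{L}, consider the set
\[
A=\{x\in B:\ip xw=h_B(w)\text{ for some }w\in S\}.
\]
For $x\in A$, the set $x+C$ lies in $K$ and in a supporting hyperplane of $K$,
so $N=1$ on $x+C$.

We claim that there is $u\in\supp\nu\setminus L^\perp$ such that $A$ meets both
of the sets
\[
B_+=\{x\in B:\ip xu\ge0\},\qquad B_-=\{x\in B:\ip xu\le0\}.
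\]
Let $P$ be the orthogonal projection onto $L^\perp$. Then $PB=PK$ is a convex
body in $L^\perp$ which contains the origin, and its boundary is $PA$. Hence
$0\in P(\conv A)$, that is, there is a point $a\in L\cap\conv A$.

If $a=0$, any $u\in\supp\nu\setminus L^\perp$ has the required property, and
such a vector exists by (2.1) with $p=-q\in L\setminus\{0\}$. If $a\ne0$, take
any $x\in A$, and $\varepsilon>0$ with $\varepsilon a\in C$. Then
\[
N(x+\varepsilon a)=1<N(x)+N(\varepsilon a),
\]
so (2.1) gives $u\in\supp\nu$ with $\ip xu\ip au<0$. Since $a\in L$, we have
$u\notin L^\perp$. Since $a\in\conv A$, the function $\ip{\cdot}{u}$ takes both
signs on $A$. This proves the claim.

By the claim, each of $h_{B_+}$ and $h_{B_-}$ agrees with
$h_B=\max\{h_{B_+},h_{B_-}\}$ somewhere on $S$. As $S$ is connected, their
difference vanishes at some $w\in S$. So there are $x_\pm\in B_\pm$ with
$\ip{x_\pm}w=h_B(w)=h_K(w)$. Since $u\notin L^\perp$, we may choose $c$ with
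$\pm c\in C$ and $\ip cu>0$. The points $p=x_++c$ and $q=x_--c$ lie in $K$, and
they satisfy $\ip{p+q}w=2h_K(w)$ and $\ip pu>0>\ip qu$. By (2.1),
\[
2\le N(p+q)<N(p)+N(q)\le2,
\]
a contradiction.
\end{proof}

\bigskip
\noindent\textbf{Remarks}

\medskip
\textbf{1.} The second step of \S1 is a form of the simplest case of an
observation that goes back to Borsuk \cite{Bor}: a ball of dimension at least
two cannot be covered by two sets of smaller diameter. Here the ball is the
projection of $K$ onto $C^\perp$, taken with its own norm, and the two sets are
the projections of $H$ and $-H$.

\medskip
\textbf{2.} The assumption $\dim C\le n-2$ enters \S1 only through the
connectedness of the unit sphere of $C^\perp$. It cannot be replaced by
$\dim C\le n-1$. Indeed, Lonke \cite[\S2]{L} showed that for $n=3,4$ the polar
of the sum $B_2^n+B_2^{n-1}$ of Euclidean unit balls is a zonoid.

\medskip
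\textbf{3.} The argument of \S1 also locates the zonoid summands of $K^\circ$.
Under the assumptions of the theorem, if $K^\circ=Z+M$, where $Z$ is a symmetric
zonoid and $M$ is a symmetric compact convex set, then $Z\subset C^\perp$.
Otherwise $h_Z(c)>0$ for some $c\in C$, and $u$ can be chosen in the support of
the measure representing $Z$. In the first step, add the strict triangle
inequality for $h_Z$ to the ordinary one for $h_M$. The second step is
unchanged.

\end{document}
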